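\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pr}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Compressible flows with large circulation]{Global solutions to the two dimensional compressible Navier--Stokes equations with large circulation and their convergence to Oseen vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

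\begin{abstract}
We study the Navier--Stokes equations of a heat-conducting compressible fluid in $\R^2$ for data with integrable vorticity. When the circulation is not zero, the flow has infinite energy and lies outside the critical Besov spaces in which global solutions are usually built. We prove that the solution is global if the gradient of the data is small enough. The $L^1$ norm of the vorticity and the $L^2$ norms of the acoustic and thermal perturbations may be arbitrarily large. We also prove that the solution converges to the Lamb--Oseen vortex with the same circulation. Thus the theorem of Gallay and Wayne extends to compressible fluids at every Reynolds number, provided the Mach number is small. The proof combines a low frequency Strichartz estimate for the sound waves with energy estimates and an $L^1$ estimate for the vorticity.
\end{abstract}
\maketitle

\section{Introduction}
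A viscous, heat-conducting compressible fluid in the plane obeys
\begin{equation}\label{NSF}
\begin{cases}
\pr_t\rho+\dv(\rho u)=0,\qquad t>0,\ x\in\R^2,\\
\rho(\pr_tu+u\cdot\nb u)+\nb P=\dv\mathbb T,\\
\rho c_v(\pr_t\vartheta+u\cdot\nb\vartheta)+\vartheta P_\vartheta\dv u=\dv(\kappa\nb\vartheta)+\mathbb T:\nb u,\\
(\rho,u,\vartheta)\to(1,0,1)\ \text{ as }|x|\to\infty,\\
(\rho,u,\vartheta)|_{t=0}=(\rho_0,u_0,\vartheta_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\vartheta$ the temperature, and $\mathbb T=\mu(\nb u+\nb u^{\top})+\lambda(\dv u)I$ the viscous stress. The pressure $P$, the specific heat $c_v$ and the coefficients $\mu,\lambda,\kappa$ are smooth functions of $(\rho,\vartheta)\in(0,\infty)^2$ such that
\begin{equation}\label{hyp}
P_\rho>0,\qquad c_v>0,\qquad \mu>0,\qquad 2\mu+\lambda>0,\qquad\kappa>0 .
\end{equation}
If $P,\mu,\lambda$ do not depend on $\vartheta$, the first two equations form the barotropic system. That system is therefore covered by what follows.

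The global theory near a constant state began with Matsumura and Nishida \cite{MN}. Kawashima \cite{Ka} treated small $H^s$ data in every dimension, and Hoff and Zumbrun \cite{HZ} described the large time behavior of small localized barotropic flows. Danchin \cite{Da00} introduced critical Besov spaces for the barotropic system, and Charve and Danchin \cite{CD} and Chen, Miao and Zhang \cite{CMZ} allowed $L^p$ type norms for the high frequencies. Adogbo \cite{Ad} recently extended this framework to general viscous conservation laws. In all these works the low frequencies are measured in $L^2$ type spaces.

The dispersion of sound gives access to larger data. Desjardins and Grenier \cite{DG} used it to study the low Mach number limit. Danchin \cite{Da02} and Fujii \cite{Fu} then obtained global barotropic flows in the plane for large data of finite energy and small Mach number. Fang, Zhang and Zi \cite{FZZ} worked at fixed Mach number. They allowed large low frequency sound waves, together with a solenoidal velocity that is small in $\dot B^{2/p-1}_{p,1}$, $2<p<4$, in the planar case. See Guo, Song and Yang \cite{GSY} for a recent result in dimension three with $L^q$ type low frequencies.

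None of these results applies to the most basic planar flow, a vortex. Set
\[
\om=\curl u=\pr_1u_2-\pr_2u_1,\qquad \alpha=\int_{\R^2}\om_0\,dx,\qquad \bar\mu=\mu(1,1).
\]
For an incompressible fluid the vorticity solves
\begin{equation}\label{INS}
\pr_t\Omega+\dv\big((K*\Omega)\,\Omega\big)=\bar\mu\Delta\Omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
The Lamb--Oseen vortex of circulation $\alpha$ is the solution $\alpha G$, with velocity $\alpha V$, where
\begin{equation}\label{Oseen}
G(t,x)=\frac1{4\pi\bar\mu t}e^{-\frac{|x|^2}{4\bar\mu t}},\qquad V(t,x)=\frac{x^\perp}{2\pi|x|^2}\Big(1-e^{-\frac{|x|^2}{4\bar\mu t}}\Big).
\end{equation}
Giga and Kambe \cite{GK} showed that it attracts solutions with small vorticity, and Carpio \cite{Ca} needed only small circulation. Gallay and Wayne \cite{GW} proved that every solution of \eqref{INS} with integrable data converges to $\alpha G$.

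Much less is known when the density varies. Rodrigues proved that Oseen vortices are stable in slightly inhomogeneous incompressible fluids \cite{Ro1}. For isentropic compressible flows near equilibrium he found vortex-like asymptotic profiles of finite energy \cite{Ro2}, which have zero circulation. These two papers are the closest to our problem. If $\om_0\in L^1$ and $\alpha\ne0$, then $2^{j(2/p-1)}\|\dot\Delta_j(K*\om_0)\|_{L^p}$ tends to a positive multiple of $|\alpha|$ as $j\to-\infty$. So the velocity belongs neither to $L^2$ nor to any $\dot B^{2/p-1}_{p,1}$, however small $\alpha$ is. This leads to the following question. \emph{Do compressible flows with nonzero, and possibly large, circulation exist globally, and do they converge to the Oseen vortex?} We are not aware of an earlier answer, even for small $\alpha$ and constant viscosities. We give a positive answer for every $\alpha$, when the gradient of the data is small.

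Let $\QQ=\nb\Delta^{-1}\dv$ and $\PP=I-\QQ$. With $c_1=P_\rho(1,1)^{1/2}$, we use the unknowns
\begin{gather*}
a=c_1(\rho-1),\qquad\theta=c_v(1,1)^{1/2}(\vartheta-1),\qquad v=\PP u,\qquad w=\QQ u,\\
b=(a,\theta),\qquad U=(a,u,\theta),\qquad Z=(a,w,\theta).
\end{gather*}
Thus $Z$ contains the sound waves and the thermal mode, while $v=K*\om$ contains the vortex.

\begin{defn}\label{space}
The set $\cE_0$ consists of the data $U_0$ such that
\[
b_0\in H^3,\qquad u_0\in L^4,\qquad\nb u_0\in H^2,\qquad\QQ u_0\in L^2,\qquad\om_0\in L^1 .
\]
For $0<T<\infty$, the set $\cE(T)$ consists of the functions $U$ such that $\rho$ and $\vartheta$ are bounded away from zero and
\[
b\in L^\infty_T(H^3),\quad u\in L^\infty_T(L^4),\quad\nb u\in L^\infty_T(H^2),\quad\nb^2(u,\theta)\in L^2_T(H^2).
\]
\end{defn}
A solution in $\cE(T)$ satisfies $\pr_tU\in L^\infty_T(H^1)$, so its value at each time is well defined. Our results are the following.

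\begin{thm}\label{thm1}
Assume \eqref{hyp}. There are constants $C_0,C_1$, depending only on $P,c_v,\mu,\lambda,\kappa$, with the following property. Let $0\neq U_0\in\cE_0$ and put
\[
\Lambda_0=(2+\|\om_0\|_{L^1})\exp\big(\|Z_0\|_{L^2}^4\big),\qquad\delta=\|\nb U_0\|_{H^2}.
\]
If
\begin{equation}\label{small}
\Lambda_0^{C_1}\delta\le1,
\end{equation}
then \eqref{NSF} has a unique global solution that belongs to $\cE(T)$ for every $T$. For all $t\ge0$ it satisfies $\int\om(t)\,dx=\alpha$ and
\begin{gather}
\|\nb U(t)\|_{H^2}^2\le\frac{\Lambda_0^{C_0}}{t+\delta^{-2}},\label{est1}\\
\|Z(t)\|_{L^2}^2+\int_0^t\|\nb Z\|_{L^2}^2\,ds\le C_0\|Z_0\|_{L^2}^2+\Lambda_0^{C_0}\delta^{\frac1{24}},\label{est2}\\
\|\om(t)\|_{L^1}\le\|\om_0\|_{L^1}+C_0\|Z_0\|_{L^2}^2+\Lambda_0^{C_0}\delta^{\frac1{24}}.\label{est3}
\end{gather}
\end{thm}

\begin{thm}\label{thm2}
The solution of Theorem \ref{thm1} satisfies $\|Z(t)\|_{L^2}\to0$ as $t\to\infty$. Moreover, for $1\le p<2$ and $2<q<\infty$,
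\begin{equation}\label{conv}
\lim_{t\to\infty}\Big(t^{1-\frac1p}\|\om(t)-\alpha G(t)\|_{L^p}+t^{\frac12-\frac1q}\|u(t)-\alpha V(t)\|_{L^q}\Big)=0 .
\end{equation}
\end{thm}

\begin{rem}
Here are two families of large data that satisfy \eqref{small}.

\noindent{\em Example 1.} Take $(\rho_0,u_0,\vartheta_0)=(1,\alpha V(t_0),1)$ with $t_0\ge1$. Then $\Lambda_0=2+|\alpha|$, and both $\delta$ and $\|u_0\|_{L^\infty}$ are of order $|\alpha|t_0^{-1/2}$. So every circulation is allowed. The condition asks that the Mach number be below a fixed negative power of the Reynolds number.

\noindent{\em Example 2.} Fix any $U_*\in\cE_0$ and take $U_0(x)=\varepsilon U_*(\varepsilon x)$. Then $\Lambda_0$ and $\alpha$ do not depend on $\varepsilon$, while $\delta=O(\varepsilon)$. Hence both theorems apply for small $\varepsilon$. The function $\varepsilon^{-1}U(\varepsilon^{-2}t,\varepsilon^{-1}x)$ solves the system with Mach number $\varepsilon$ and with the ill-prepared data $U_*$, whose size is arbitrary.
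\end{rem}

\begin{rem}
No symmetry, no spatial weight and no sign condition on $\om_0$ is assumed. We do not treat data with large gradient, and we do not claim a rate in \eqref{conv}.
\end{rem}

To explain the proof, we first rewrite \eqref{NSF}. Let
\[
m(b)=\frac\mu\rho,\qquad\nu(b)=\frac{2\mu+\lambda}\rho,\qquad\bar\nu=\nu(0),\qquad\bar\kappa=\frac{\kappa}{c_v}(1,1),\qquad c_2=\frac{P_\vartheta}{\sqrt{c_v}}(1,1).
\]
Since $\Delta u=\nb\dv u+\nb^\perp\om$, the system becomes
\begin{equation}\label{sysU}
\begin{cases}
\pr_ta+c_1\dv u=f,\\
\pr_tu+c_1\nb a+c_2\nb\theta-\bar\mu\nb^\perp\om-\bar\nu\nb\dv u=g,\\
\pr_t\theta+c_2\dv u-\bar\kappa\Delta\theta=h.
\end{cases}
\end{equation}
Here $f=-u\cdot\nb a-a\dv u$, and
\begin{equation}\label{N}
\begin{gathered}
N:=(f,g,h)=-u\cdot\nb U+N_1+N_2,\\
N_1=\big(-a\dv u,\ \Phi(b)\,b\,\nb b,\ \Phi(b)\,b\dv u\big),\qquad N_2=\Phi(b)\,b\,\nb^2(u,\theta)+\Phi(b)\nb U\nb U .
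\end{gathered}
\end{equation}
Each $\Phi$ stands for a smooth function, and each product stands for a finite sum of products of components. Applying $\QQ$ to the second equation gives
\begin{equation}\label{sysZ}
\begin{cases}
\pr_ta+c_1\dv w=f,\\
\pr_tw+c_1\nb a+c_2\nb\theta-\bar\nu\Delta w=\QQ g,\\
\pr_t\theta+c_2\dv w-\bar\kappa\Delta\theta=h.
\end{cases}
\end{equation}
Taking instead the curl of the momentum equation, divided by $\rho$, gives
\begin{equation}\label{vort}
\pr_t\om+\dv(u\om)-\dv(m(b)\nb\om)=B,
\end{equation}
where
\begin{equation}\label{B}
B=-\nb^\perp(\rho^{-1})\cdot\nb P+\nb^\perp\nu(b)\cdot\nb\dv u+\curl\big(\Phi(b)\nb b\nb u\big).
\end{equation}

The vortex causes two logarithmic divergences in \eqref{sysZ}. First, $\|\nb(\alpha V)\|_{L^\infty}$ is of order $|\alpha|/t$, so Gronwall's lemma only bounds the acoustic energy by $t^{C|\alpha|}$. Second, the centrifugal force $\alpha^2V\cdot\nb V$ is a gradient whose $L^2$ norm is of order $\alpha^2/t$. It acts as a source of sound that is not integrable in time.

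We remove both divergences with the idea of Fang, Zhang and Zi \cite{FZZ}. They combine Strichartz and energy estimates, and so measure the low frequencies of the acoustic data in a Besov space whose index is \emph{above} the critical one. We apply this gain to the force rather than to the data. At time $t$ the force lives at frequencies near $t^{-1/2}$, so it becomes integrable in time in $\dot B^{1/16}_{2,1}$. This yields $w\in L^r_t(L^4)$ for some $r<4$, whereas parabolic scaling alone gives $r=4$. Every critical term in the energy identity for $Z$ contains a factor $w$, and is at most a multiple of $\|w\|_{L^4}\,t^{-3/4}$. Because $r<4$, these terms are integrable and small.

The vortex itself is not treated as a perturbation. The dissipation of $Z$ bounds $B$ in $L^1_t(L^1)$, and hence bounds $\om$ in $L^1$. In dimension two, the critical terms in the energy identity for $\nb U$ all contain $\nb Z$ or $b$. Nash's inequality then gives \eqref{est1}. To prove Theorem \ref{thm2} we use the rescaling method of \cite{Ca} and the uniqueness theorem of \cite{GW,GGL}.

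Section 2 collects some inequalities. Section 3 treats the linear equations, and Section 4 contains the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6. Two technical lemmas are proved in the Appendix.

\medskip\noindent{\bf Notation.}
\begin{enumerate}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, $\|\cdot\|=\|\cdot\|_2$, and $\la\cdot,\cdot\ra$ is the $L^2$ product. Also $x^\perp=(-x_2,x_1)$ and $\nb^\perp=(-\pr_2,\pr_1)$.
\item Except in Sections 5.2 and 6, the constants $c,C$ and those implied by $\lesssim$ depend only on $P,c_v,\mu,\lambda,\kappa$.
\item We fix $r=48/13$. Note that $2<r<4$ and $r'=48/35$.
\item $\phi$ is a smooth function with $0\le\phi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We write $\phi_L=\phi(\cdot/L)$.
\end{enumerate}

\section{Functional tools}
Let $\dot\Delta_j$ and $\dot S_j$ be the homogeneous dyadic blocks and low frequency cut-offs of \cite{BCD}, whose symbols take values in $[0,1]$. We write $F_j=\dot\Delta_jF$, $F_L=\sum_{j\le0}F_j$ and $F_H=F-F_L$. Bernstein's inequalities give $\|F_j\|_4\lesssim2^{j/2}\|F_j\|$ and $\|F_j\|\lesssim\min(\|F\|,2^{-j}\|\nb F\|)$. Summing in $j$, we get
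\begin{equation}\label{LP}
\sum_{j\le0}2^{\frac j{16}}\|F_j\|\lesssim\|F\|^{\frac{15}{16}}\|\nb F\|^{\frac1{16}},\qquad\|F_H\|_4\lesssim\|\nb^2F\|.
\end{equation}
We use the following inequalities of Gagliardo--Nirenberg and Nash in $\R^2$:
\begin{equation}\label{GN}
\begin{gathered}
\|F\|_q\le C_q\|F\|^{\frac2q}\|\nb F\|^{1-\frac2q}\quad(2\le q<\infty),\\
\|F\|_\infty\lesssim\|F\|_4^{\frac23}\|\nb^2F\|^{\frac13},\qquad\|F\|^2\lesssim\|F\|_1\|\nb F\|.
\end{gathered}
\end{equation}
The projections $\PP$ and $\QQ$ are bounded on $L^4$ and orthogonal on $L^2$. If $u\in L^4$ and $\om\in L^{4/3}$, then $\PP u=K*\om$. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{HLS}
\|K*\om\|_q\le C_p\|\om\|_p,\qquad1<p<2,\quad\frac1q=\frac1p-\frac12 .
\end{equation}
In particular $\|v\|_4\lesssim\|\om\|_1^{1/2}\|\om\|^{1/2}$.

\section{Preliminaries}
We first recall a Strichartz estimate for the wave equation in $\R^2$.
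\begin{prop}[\cite{GV}; see also \cite{BCD}, Chapter 8]\label{str}
For $j\in\mathbb Z$ and $F\in L^2(\R^2)$,
\[
\|e^{\pm it|\nb|}F_j\|_{L^8(\R;L^4)}\lesssim2^{\frac{3j}8}\|F_j\|.
\]
\end{prop}

Next we regard \eqref{sysZ} as a linear system with a given right hand side $N$. Integration by parts gives
\begin{equation}\label{lin1}
\frac12\frac d{dt}\|Z\|^2+\bar\nu\|\nb w\|^2+\bar\kappa\|\nb\theta\|^2=\la Z,N\ra .
\end{equation}
As in \cite{MN,Ka}, the damping of $a$ comes from the identity
\[
\frac d{dt}\la w,\nb a\ra+c_1\|\nb a\|^2=c_1\|\dv w\|^2+\la\bar\nu\Delta w-c_2\nb\theta+g,\nb a\ra-\la\dv w,f\ra ,
\]
which implies
\begin{equation}\label{lin2}
\frac d{dt}\la w,\nb a\ra+\frac{c_1}2\|\nb a\|^2\lesssim\|\nb w\|_{H^1}^2+\|\nb\theta\|^2+\|N\|\|\nb Z\| .
\end{equation}
Both \eqref{lin1} and \eqref{lin2} remain true when the same scalar Fourier multiplier is applied to $Z$ and $N$.

The next estimate follows the method of \cite{Da02,FZZ}, in which the diffusion is treated as a source for the equations of acoustics.
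\begin{prop}\label{disp}
Let $Z\in C([0,T];H^1)$ solve \eqref{sysZ}, with $w=\QQ w$ and $N\in L^1_T(H^1)$. Then, uniformly in $T$,
\[
\|w_L\|_{L^r_T(L^4)}\lesssim\|Z_0\|^{\frac{15}{16}}\|\nb Z_0\|^{\frac1{16}}+\int_0^T\|N\|^{\frac{15}{16}}\|\nb N\|^{\frac1{16}}\,dt .
\]
\end{prop}
\begin{proof}
Fix $j\le0$ and put $I_j=\|Z_j(0)\|+\|\dot\Delta_jN\|_{L^1_T(L^2)}$. For a small fixed $\epsilon_1>0$, the quantity $L_j^2=\|Z_j\|^2+\epsilon_1\la w_j,\nb a_j\ra$ is equivalent to $\|Z_j\|^2$. By \eqref{lin1} and \eqref{lin2},
\[
\frac d{dt}L_j^2+c2^{2j}L_j^2\lesssim L_j\|\dot\Delta_jN\| .
\]
Therefore
\begin{equation}\label{block}
2^{2j}\|Z_j\|_{L^1_T(L^2)}\lesssim I_j,\qquad\|w_j\|_{L^1_T(L^4)}\lesssim2^{-\frac{3j}2}I_j .
\end{equation}

Let $c_s=(c_1^2+c_2^2)^{1/2}$, $\sigma=(c_1a+c_2\theta)/c_s$ and $\zeta=|\nb|^{-1}\dv w$. Then $w=-\nb|\nb|^{-1}\zeta$, and
\[
(\pr_t-ic_s|\nb|)(\sigma+i\zeta)=c_s^{-1}(c_2\bar\kappa\Delta\theta+c_1f+c_2h)+i\big(\bar\nu\Delta\zeta+|\nb|^{-1}\dv g\big).
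\]
By \eqref{block}, the $j$-th block of the right hand side is at most $CI_j$ in $L^1_T(L^2)$. Proposition \ref{str} and Duhamel's formula give $\|w_j\|_{L^8_T(L^4)}\lesssim2^{3j/8}I_j$.

We interpolate this bound with \eqref{block}. Since
\[
\frac1r=\frac56\cdot\frac18+\frac16,\qquad\frac56\cdot\frac38-\frac16\cdot\frac32=\frac1{16},
\]
we obtain $\|w_j\|_{L^r_T(L^4)}\lesssim2^{j/16}I_j$. It remains to sum over $j\le0$ and use \eqref{LP}.
\end{proof}

For the vorticity we need a form of Kato's inequality. It is proved in the Appendix.
\begin{lem}\label{kato}
On $[t_0,t_1]$, let $u\in L^\infty_t(L^4\cap W^{1,\infty})$, and let $0<m\in L^\infty_t(W^{1,\infty})$ with $\nb m\in L^\infty_t(L^2)$. Suppose that $\varpi\in L^\infty_t(H^2)$, $\pr_t\varpi\in L^\infty_t(L^2)$, $\varpi(t_0)\in L^1$ and
\[
\pr_t\varpi+\dv(u\varpi)-\dv(m\nb\varpi)=F\in L^1_t(L^1).
\]
Let $\chi$ be smooth, constant outside a compact set, with $0\le\chi\le1$. Then
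\begin{align*}
\int|\varpi(t_1)|\chi\,dx\le{}&\int|\varpi(t_0)|\chi\,dx+\int_{t_0}^{t_1}\|F\|_1\,dt\\
&+\int_{t_0}^{t_1}\!\!\int|\varpi|\big(|u||\nb\chi|+|\dv(m\nb\chi)|\big)\,dx\,dt .
\end{align*}
\end{lem}

Finally, we recall the characterization of the Oseen vortex.
\begin{prop}[\cite{GW,GGL}]\label{uniq}
Let $\Omega\in C((0,\infty);L^1\cap L^\infty)$ solve \eqref{INS}. Assume that $\sup_{t>0}\|\Omega(t)\|_1<\infty$, and that $\Omega(t)$ converges weakly as $t\to0^+$ to the Dirac mass at the origin of weight $\alpha\in\R$. Then $\Omega=\alpha G$.
\end{prop}

\section{A priori estimates}
We use the quantities
\begin{gather*}
E=\|\nb U\|_{H^2}^2,\qquad\cD=\|\nb^2a\|_{H^1}^2+\|\nb^2(u,\theta)\|_{H^2}^2,\qquad\eta=\|U\|_\infty+E^{\frac12},\\
X(T)=\sup_{t\le T}\|Z(t)\|^2+\int_0^T\|\nb Z\|^2dt,\qquad Y(T)=\|\om_0\|_1+\int_0^T\|B\|_1\,dt .
\end{gather*}
Note that $\|\nb U\|_\infty\lesssim\eta$ and $\|\nb^kZ\|\lesssim\|\nb^kU\|$. The number $\eta_0\in(0,1]$ will be fixed in Lemma \ref{lemE}. It is at least so small that $\|b\|_\infty\le\eta_0$ implies $\rho,\vartheta\in[\frac12,\frac32]$.

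\subsection{Nonlinear estimates}
In this subsection $U\in\cE(T)$ is a solution with $w\in L^\infty_T(L^2)$ and $\eta\le\eta_0$. The first lemma uses no cancellation, and is proved in the Appendix.

\begin{lem}\label{lemN}
We have
\begin{gather}
\|N_1+N_2\|\lesssim\|b\|_4E^{\frac14}\cD^{\frac14}+\eta\cD^{\frac12},\qquad\|N\|\lesssim\|U\|_4E^{\frac14}\cD^{\frac14}+\eta\cD^{\frac12},\label{n1}\\
\|\nb N\|_{H^1}+\sum_{|\beta|=3}\|\pr^\beta f+u\cdot\nb\pr^\beta a\|\lesssim\eta\cD^{\frac12},\label{n2}\\
\|N\|_{4/3}\lesssim\|U\|_4E^{\frac12}+E,\label{n3}\\
\|B\|_1\lesssim\|\nb Z\|^2+E^{\frac12}\cD^{\frac12}.\label{n4}
\end{gather}
\end{lem}

The next two lemmas use the structure of the system.

\begin{lem}\label{lemZN}
We have $|\la Z,N\ra|\lesssim\|w\|_4\|U\|_4E^{\frac12}+\|Z\|_\infty E$.
\end{lem}
\begin{proof}
Consider first $-u\cdot\nb U+N_1$. Its velocity component is paired with $w$, and contributes at most $C\int|w||U||\nb U|$.

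For the other two components, we have $-\int b\cdot(u\cdot\nb b)=\frac12\int|b|^2\dv u$. So their total contribution has the form $\int\Phi(b)\,b\,b\,\dv u$. Since $\dv u=\dv w$, an integration by parts bounds it by $C\int|w||b||\nb b|$. H\"older's inequality gives the first term of the estimate.

In $\la Z,N_2\ra$ we integrate by parts once in the terms containing $\nb^2(u,\theta)$. This gives
\[
|\la Z,N_2\ra|\lesssim\int|Z|\,(|\nb Z|+|\nb U|)\,|\nb U|\lesssim\|Z\|_\infty E.\qedhere
\]
\end{proof}

\begin{lem}\label{lemUN}
We have
\[
\Big|\sum_{1\le|\beta|\le3}\la\pr^\beta U,\pr^\beta N\ra\Big|\lesssim\eta\cD+\|\nb Z\|E^{\frac12}\cD^{\frac12}+\|b\|_4E^{\frac14}\cD^{\frac34}.
\]
\end{lem}
\begin{proof}
For $|\beta|=2$, the bound $\eta\cD$ follows from \eqref{n2}. Let $|\beta|=3$. In the terms containing $g$ and $h$, we move one derivative onto $\pr^\beta(u,\theta)$ and use \eqref{n2}. In the term containing $f$, we use \eqref{n2} and
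\[
\int\pr^\beta a\;u\cdot\nb\pr^\beta a=-\frac12\int|\pr^\beta a|^2\dv u .
\]
As usual, this step and the third order energy identity are justified with Friedrichs mollifiers.

It remains to treat $|\beta|=1$. By \eqref{n1},
\[
|\la\Delta U,N_1+N_2\ra|\lesssim\|b\|_4E^{\frac14}\cD^{\frac34}+\eta\cD .
\]
For the convection term, summing over repeated indices,
\[
\la\pr_kU,\pr_k(u\cdot\nb U)\ra=\int\pr_ku_j\,\pr_jU\cdot\pr_kU-\frac12\int|\nb U|^2\dv u .
\]
The last integral, and the part of the first that comes from $b$, are at most $C\int|\nb Z||\nb U|^2$. The part that comes from $u$ is $\int J:J^2$, where $J_{ij}=\pr_ju_i$. For a $2\times2$ matrix, the Cayley--Hamilton theorem gives
\[
J:J^2=(|J|^2-\det J)\operatorname{tr}J,
\]
and here $\operatorname{tr}J=\dv w$. So this part obeys the same bound. Finally, \eqref{GN} gives $\int|\nb Z||\nb U|^2\lesssim\|\nb Z\|E^{1/2}\cD^{1/2}$.
\end{proof}

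\subsection{Estimates of $X(T)$ and $Y(T)$}
In this subsection $U\in C([0,T];H^3)\cap\cE(T)$ is a solution with $\om_0\in L^1$. We assume that, for some $A,R\ge2$ and $0<\delta\le1$,
\begin{equation}\label{boot}
X(T)\le A,\qquad Y(T)\le R,\qquad\sup_{[0,T]}\eta\le\eta_0,\qquad E(0)\le\delta^2 .
\end{equation}
Lemma \ref{kato} with $\chi=1$ then gives $\|\om(t)\|_1\le R$. Put
\[
\Lambda=Re^{A^2},\qquad\tau=t+\delta^{-2}.
\]
We write $F\preceq F'$ when $F\le\Lambda^CF'$. None of the bounds below involves $\|u\|_{L^2}$.

\medskip\noindent{\bf Step (I): Energy estimates for the derivatives.}
\begin{lem}\label{lemE}
If $\eta_0$ is small enough, independently of $A,R,\delta,T$, then for $0\le t\le T$,
\begin{gather}
E(t)+\int_t^T\cD\,ds\preceq\tau^{-1},\label{dec1}\\
\|U\|_4+\|Z\|_4\preceq\tau^{-\frac14},\qquad\eta+\|Z\|_\infty\preceq\tau^{-\frac13}.\label{dec2}
\end{gather}
\end{lem}
\begin{proof}
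For $1\le|\beta|\le3$, system \eqref{sysU} gives
\[
\frac12\frac d{dt}\|\pr^\beta U\|^2+\bar\mu\|\pr^\beta\om\|^2+\bar\nu\|\pr^\beta\dv u\|^2+\bar\kappa\|\nb\pr^\beta\theta\|^2=\la\pr^\beta U,\pr^\beta N\ra .
\]
For a small fixed $\epsilon_2>0$, the functional
\[
\widetilde E=\frac12\sum_{1\le|\beta|\le3}\|\pr^\beta U\|^2+\epsilon_2\sum_{1\le|\beta|\le2}\la\pr^\beta w,\nb\pr^\beta a\ra
\]
is equivalent to $E$. We apply \eqref{lin2} to $\pr^\beta Z$ for $|\beta|=1,2$, and use \eqref{n2} and Lemma \ref{lemUN}. This gives
\[
\frac d{dt}\widetilde E+2c\cD\le C\Big(\eta\cD+\|\nb Z\|E^{\frac12}\cD^{\frac12}+\|b\|_4E^{\frac14}\cD^{\frac34}\Big).
\]
Fix $\eta_0$ so that $C\eta_0\le c/2$. By \eqref{GN} we have $\|b\|_4^4\lesssim A\|\nb Z\|^2$. Young's inequality then yields
\[
\frac d{dt}\widetilde E+c\cD\le CA\|\nb Z\|^2\widetilde E .
\]
Set $F(t)=\widetilde E(t)\exp\big(-CA\int_0^t\|\nb Z\|^2ds\big)$. By \eqref{boot} the exponential lies between $e^{-CA^2}$ and $1$. Hence
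\begin{equation}\label{Fineq}
F\lesssim E\preceq F,\qquad F'+\Lambda^{-C}\cD\le0 .
\end{equation}

Nash's inequality and interpolation give
\[
\|\nb U\|^2\lesssim\|\om\|^2+\|\nb Z\|^2\lesssim\|\om\|_1\|\nb\om\|+\|Z\|\|\nb^2Z\|\preceq\cD^{\frac12}.
\]
Also $\|\nb^2U\|_{H^1}^2\lesssim\min(E,\cD)\le\cD^{1/2}$, because $E\le1$. Thus $E^2\preceq\cD$, and so $F'+\Lambda^{-C}F^2\le0$. Since $F(0)\lesssim\delta^2$, it follows that $F\preceq\tau^{-1}$. Integrating \eqref{Fineq} over $[t,T]$ completes the proof of \eqref{dec1}.

By \eqref{GN} and \eqref{HLS},
\begin{equation}\label{L4}
\|v\|_4+\|Z\|_4\lesssim(\|\om\|_1+\|Z\|)^{\frac12}E^{\frac14}\preceq\tau^{-\frac14}.
\end{equation}
The second inequality in \eqref{GN}, applied to $U$ and to $Z$, gives the rest of \eqref{dec2}.
\end{proof}

\noindent{\bf Step (II): Dispersive estimates.}\par
For $k\ge0$, let $\tau_k=2^k\delta^{-2}$ and $\mathcal I_k=\{t\in[0,T]:\tau_k\le\tau<2\tau_k\}$. Then $|\mathcal I_k|\le\tau_k$. By \eqref{dec1} and H\"older's inequality,
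\begin{equation}\label{Ik}
\int_{\mathcal I_k}\cD^{\frac12}dt\preceq1,\qquad\int_{\mathcal I_k}\cD^{\frac14}dt\preceq\tau_k^{\frac12}.
\end{equation}
Inserting \eqref{dec1}, \eqref{dec2} and \eqref{Ik} into \eqref{n1} and \eqref{n2}, we get
\begin{equation}\label{NIk}
\int_{\mathcal I_k}\|N\|\,dt\preceq1,\qquad\int_{\mathcal I_k}\|\nb N\|\,dt\preceq\tau_k^{-\frac13}.
\end{equation}
The first bound cannot be summed in $k$. This is the logarithmic divergence described in the Introduction.

\begin{lem}\label{lemS}
We have $\|w\|_{L^r_T(L^4)}\preceq1$, and
\begin{equation}\label{ZN}
\int_0^T|\la Z,N\ra|\,dt\preceq\delta^{\frac1{24}}.
\end{equation}
\end{lem}
\begin{proof}
Proposition \ref{disp}, H\"older's inequality on each $\mathcal I_k$, and \eqref{NIk} give
\[
\|w_L\|_{L^r_T(L^4)}\preceq1+\sum_{k\ge0}\tau_k^{-\frac1{48}}\preceq1 .
\]
By \eqref{LP} we have $\|w_H\|_4\lesssim\min(E,\cD)^{1/2}$. By \eqref{dec1}, this quantity is $\preceq1$ in $L^2_T\cap L^\infty_T$, and hence in $L^r_T$. This proves the first claim.

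Lemmas \ref{lemZN} and \ref{lemE} give $|\la Z,N\ra|\preceq\|w\|_4\tau^{-3/4}+\tau^{-4/3}$. Moreover,
\[
\|\tau^{-\frac34}\|_{L^{r'}(0,\infty)}=\Big(\int_{\delta^{-2}}^\infty s^{-\frac{36}{35}}ds\Big)^{\frac{35}{48}}=C\delta^{\frac1{24}},\qquad\int_0^\infty\tau^{-\frac43}dt=3\delta^{\frac23}.
\]
Now \eqref{ZN} follows from H\"older's inequality.
\end{proof}

\noindent{\bf Step (III): The acoustic energy and the vorticity.}
\begin{prop}\label{apriori}
There is $C_*\ge1$, independent of $A,R,\delta,T$, such that \eqref{boot} implies
\begin{gather}
X(T)\le C_*\|Z_0\|^2+\Lambda^{C_*}\delta^{\frac1{24}},\label{X}\\
Y(T)\le\|\om_0\|_1+C_*X(T)+\Lambda^{C_*}\delta,\label{Y}\\
\sup_{[0,T]}\eta\le\Lambda^{C_*}\delta^{\frac23}.\label{eta}
\end{gather}
\end{prop}
\begin{proof}
By \eqref{lin1} and \eqref{ZN},
\[
\sup_{[0,T]}\|Z\|^2+\int_0^T\|\nb(w,\theta)\|^2dt\le C\|Z_0\|^2+\Lambda^C\delta^{\frac1{24}}.
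\]
To add $\nb a$, we integrate \eqref{lin2}. By \eqref{dec1} and \eqref{NIk}, the new terms satisfy
\[
\sup_{[0,T]}|\la w,\nb a\ra|\preceq\delta,\qquad\int_0^T\|\nb^2w\|^2dt\preceq\delta^2,\qquad\int_0^T\|N\|\|\nb Z\|\,dt\preceq\sum_k\tau_k^{-\frac12}\preceq\delta .
\]
This proves \eqref{X}. Next, \eqref{dec1} and \eqref{Ik} give $\int_0^TE^{1/2}\cD^{1/2}dt\preceq\sum_k\tau_k^{-1/2}\preceq\delta$. Together with \eqref{n4}, this proves \eqref{Y}. Finally, \eqref{eta} is contained in \eqref{dec2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\subsection{The global existence}
We start from the classical local theory for hyperbolic-parabolic systems.
\begin{thm}[\cite{VH,Ka}]\label{local}
Assume \eqref{hyp}. Let $U_0\in H^3(\R^2)$, with $\rho_0$ and $\vartheta_0$ bounded away from zero. Then \eqref{NSF} has a solution $U\in C([0,T];H^3)\cap\cE(T)$. The time $T>0$ depends only on an upper bound for $\|U_0\|_{H^3}$ and on lower bounds for $\rho_0$ and $\vartheta_0$.
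\end{thm}

Let $U_0$ be as in Theorem \ref{thm1}. We approximate it by data of finite energy:
\[
U_0^n=(a_0,\ u_0-\dot S_{-n}\PP u_0,\ \theta_0)\in H^3 .
\]
Then $U_0^n\to U_0$ in $L^4$. With an absolute constant $C'$, we have
\[
Z_0^n=Z_0,\qquad\|\nb U_0^n\|_{H^2}\le\delta,\qquad\|\om_0^n\|_1\le C'\|\om_0\|_1 .
\]
Choose
\[
A=C_*\|Z_0\|^2+2,\qquad R=C'\|\om_0\|_1+C_*A+2 .
\]
Since $\Lambda_0\ge2$, these choices give $\Lambda\le\Lambda_0^C$. By \eqref{GN} and the first inequality in \eqref{L4}, the initial value of $\eta$ is at most $\Lambda^C\delta^{2/3}$. So if $C_1$ is large enough, \eqref{small} implies
\[
\eta(0)\le\frac{\eta_0}2,\qquad\Lambda^{C_*}\delta^{\frac1{24}}\le1,\qquad\Lambda^{C_*}\delta^{\frac23}\le\frac{\eta_0}2 .
\]

Let $U^n$ be the maximal solution with data $U_0^n$. For this solution $X$, $Y$ and $\eta$ are continuous in time, and \eqref{boot} holds on a short interval. As long as \eqref{boot} holds, Proposition \ref{apriori} improves it to
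\[
X\le A-1,\qquad Y\le R-1,\qquad\eta\le\eta_0/2 .
\]
Hence \eqref{boot} holds on the whole interval of existence. The equations then give $\|\pr_tU^n\|_{H^1}\lesssim1$. So $\|U^n\|_{H^3}$ stays bounded on bounded time intervals, while $\rho^n,\vartheta^n\ge\frac12$. By Theorem \ref{local}, $U^n$ is global.

The sequence $U^n$ is bounded in $L^\infty(\R_+;H^3_{loc})$, and $\pr_tU^n$ is bounded in $L^\infty(\R_+;H^1)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^2_{loc})$ for every $T$. The limit $U$ solves \eqref{NSF} with data $U_0$. For each $t$ we have $u^n(t)\rightharpoonup u(t)$ in $L^4$, and hence $w^n(t)\rightharpoonup w(t)$ in $L^4$.

By weak lower semicontinuity, $U\in\cE(T)$ for every $T$, and $\eta\le\eta_0$. For the same reason $U$ satisfies \eqref{dec1}, \eqref{dec2} and \eqref{X} with $T=\infty$, and
\begin{equation}\label{wr}
w\in L^r(\R_+;L^4).
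\end{equation}
This proves \eqref{est1} and \eqref{est2}. The proof of \eqref{Y} uses only \eqref{n4} and \eqref{dec1}, so it applies to $U$ and gives
\begin{equation}\label{BL1}
\int_0^\infty\|B\|_1\,dt\le C\|Z_0\|^2+\Lambda_0^C\delta^{\frac1{24}}.
\end{equation}
Now \eqref{est3} follows from Lemma \ref{kato} with $\chi=1$.

Finally, $\om(t)-\om_0$ is integrable, and it is the curl of $u(t)-u_0\in L^2$. Since $\|\nb\phi_L\|$ does not depend on $L$,
\[
\Big|\int(\om(t)-\om_0)\phi_L\,dx\Big|\lesssim\|u(t)-u_0\|_{L^2(|x|\ge L)}\longrightarrow0\quad\text{as }L\to\infty .
\]
So the circulation is conserved.

\subsection{The uniqueness}
Let $U^1,U^2\in\cE(T)$ be two solutions with the same data. In this subsection the constants may depend on them. The difference $\tilde U=U^1-U^2$ is Lipschitz in time with values in $H^1$, and $\tilde U(0)=0$. It satisfies
\begin{align*}
\pr_t\tilde a+u^1\cdot\nb\tilde a&=F_0,\\
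\pr_t\tilde u-m(b^1)\nb^\perp\tilde\om-\nu(b^1)\nb\dv\tilde u&=F_1+M_1\nb\tilde a,\\
\pr_t\tilde\theta-\frac{\kappa}{\rho c_v}(b^1)\Delta\tilde\theta&=F_2+M_2\cdot\nb\tilde a .
\end{align*}
Put $H(t)=1+\sum_{i=1,2}\|\nb^2(u^i,\theta^i)\|_\infty$, which belongs to $L^2(0,T)$. In \eqref{NSF}, $\nb\rho$ enters the last two equations linearly, with coefficients that depend only on $b$ and $\nb(u,\theta)$. Therefore
\[
|F_i|\lesssim H|\tilde U|+|\nb(\tilde u,\tilde\theta)|,\qquad|M_i|\lesssim1,\qquad|\nb M_i|\lesssim H .
\]
We take the $L^2$ product with $\tilde U$. We integrate by parts in the second order terms and in those containing $\nb\tilde a$. This gives
\[
\frac d{dt}\|\tilde U\|^2+c\|\nb(\tilde u,\tilde\theta)\|^2\lesssim H\|\tilde U\|^2 .
\]
By Gronwall's lemma, $\tilde U=0$. Theorem \ref{thm1} is proved.\hfill$\square$

\section{Proof of Theorem \ref{thm2}}
In this section the constants may depend on the solution.

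\subsection{Decay of the acoustic and thermal parts}
Lemma \ref{lemZN}, \eqref{dec1}, \eqref{dec2} and \eqref{wr} show that $\la Z,N\ra\in L^1(\R_+)$, as in the proof of \eqref{ZN}. By \eqref{lin1} and \eqref{est2}, $\|Z(t)\|$ therefore has a limit as $t\to\infty$. We show that this limit is zero by splitting the frequencies, in the manner of Schonbek \cite{Sc}.

Let $\Pi_\gamma$ be the orthogonal projection onto the frequencies $|\xi|\le\gamma$. The Hausdorff--Young inequality, \eqref{n3}, \eqref{dec1} and \eqref{dec2} give
\[
\|\Pi_\gamma N\|\lesssim\gamma^{\frac12}\|N\|_{4/3}\lesssim\gamma^{\frac12}t^{-\frac34}.
\]
Applying \eqref{lin1} to $\Pi_\gamma Z$, we obtain $\|\Pi_\gamma Z(t)\|\le\|\Pi_\gamma Z_0\|+C\gamma^{1/2}t^{1/4}$. Take $\gamma=\epsilon t^{-1/2}$. Then
\[
\|Z(t)\|\le\|\Pi_{\epsilon/\sqrt t}\,Z_0\|+C\epsilon^{\frac12}+\epsilon^{-1}t^{\frac12}\|\nb Z(t)\| .
\]
Since $\|\nb Z\|^2$ is integrable, $\liminf_{t\to\infty}t\|\nb Z(t)\|^2=0$. So the limit of $\|Z(t)\|$ is at most $C\epsilon^{1/2}$ for every $\epsilon>0$, and it is zero. By \eqref{GN} and \eqref{est1}, it follows that
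\begin{equation}\label{wq}
t^{\frac12-\frac1q}\|Z(t)\|_q\to0\quad\text{as }t\to\infty,\qquad2\le q<\infty .
\end{equation}

\subsection{The rescaled vorticity}
For $\ell\ge1$, define
\begin{gather*}
\om_\ell=\ell^2\om(\ell^2t,\ell x),\qquad(u_\ell,v_\ell,w_\ell)=\ell\,(u,v,w)(\ell^2t,\ell x),\\
m_\ell=m(b(\ell^2t,\ell x)),\qquad B_\ell=\ell^4B(\ell^2t,\ell x).
\end{gather*}
Then $v_\ell=K*\om_\ell$, and
\begin{equation}\label{resc}
\pr_t\om_\ell+\dv\big((v_\ell+w_\ell)\om_\ell\big)-\dv(m_\ell\nb\om_\ell)=B_\ell .
\end{equation}
By \eqref{est3}, \eqref{dec1} and \eqref{dec2}, uniformly in $\ell$ and $t>0$,
\begin{equation}\label{rb}
\|\om_\ell\|_1+t^{\frac14}\|u_\ell\|_4+t^{\frac12}\|\nb u_\ell\|+\|\nb m_\ell\|+t\int_t^\infty\|\nb\om_\ell\|^2ds\le C .
\end{equation}
By \eqref{wq}, \eqref{dec2} and \eqref{BL1}, for each $t_0>0$,
\begin{equation}\label{ro}
\sup_{t\ge t_0}\big(\|w_\ell\|_4+\|m_\ell-\bar\mu\|_\infty\big)+\int_{t_0}^\infty\|B_\ell\|_1\,dt\to0\quad\text{as }\ell\to\infty .
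\end{equation}

We also need to control the tails. Apply Lemma \ref{kato} to \eqref{vort} with $\chi=1-\phi_L$. We have
\[
\int|\om|\,(|u|+|\nb m|)\,dx\le\|\om\|_{4/3}\|u\|_4+\|\om\|\|\nb m\|\lesssim t^{-\frac12}.
\]
Hence, for $0\le s\le t$,
\[
\int_{|x|\ge2L}|\om(t)|\,dx\le\int_{|x|\ge L}|\om(s)|\,dx+\int_s^\infty\|B\|_1\,dt'+C\Big(\frac{\sqrt t}L+\frac t{L^2}\Big).
\]
Replace $(t,L)$ by $(\ell^2t,\ell L)$. Let $\ell\to\infty$ with $s$ fixed, and then let $s\to\infty$. We obtain, for all $t,L>0$,
\begin{equation}\label{tail}
\limsup_{\ell\to\infty}\int_{|x|\ge2L}|\om_\ell(t)|\,dx\le C\Big(\frac{\sqrt t}L+\frac t{L^2}\Big).
\end{equation}

\subsection{Identification of the limit}
Let $\ell\to\infty$ along any sequence. On compact subintervals of $(0,\infty)$, the family $\om_\ell$ is bounded in $L^2_t(H^1)$. By \eqref{resc}--\eqref{ro}, $\pr_t\om_\ell$ is bounded there in $L^1_t(H^{-3})$. By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence converges in $L^2_{loc}((0,\infty)\times\R^2)$ to some $\Omega$. The uniform $L^1$ bound and \eqref{tail} improve this to
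\begin{equation}\label{L1conv}
\om_\ell\to\Omega\quad\text{in }L^1_{loc}\big((0,\infty);L^1(\R^2)\big).
\end{equation}
By \eqref{HLS} and \eqref{rb}, $v_\ell\to K*\Omega$ weakly-$*$ in $L^\infty_{loc}((0,\infty);L^4)$. With \eqref{ro}, we can pass to the limit in \eqref{resc}. So $\Omega$ solves \eqref{INS} in the sense of distributions. For almost every $t>0$ and all $L>0$,
\begin{equation}\label{Om}
\begin{gathered}
\|\Omega(t)\|_1+t^{\frac12}\|\Omega(t)\|\le C,\qquad\int\Omega(t)\,dx=\alpha,\\
\int_{|x|\ge2L}|\Omega(t)|\,dx\le C\Big(\frac{\sqrt t}L+\frac t{L^2}\Big).
\end{gathered}
\end{equation}

We check the regularity required in Proposition \ref{uniq}. The flux $(K*\Omega)\Omega$ belongs to $L^\infty_{loc}((0,\infty);L^1\cap L^{4/3})$. So Duhamel's formula for the heat equation holds from almost every positive time. For $p_1\le p_2$, the operator $\nb e^{t\bar\mu\Delta}$ maps $L^{p_1}$ to $L^{p_2}$ with norm $Ct^{-1/2-1/p_1+1/p_2}$.

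Taking $(p_1,p_2)=(1,1)$ and $(\frac43,3)$, we get $\Omega\in C((0,\infty);L^1\cap L^3)$. Then $K*\Omega$ is bounded, locally in time. Taking $(p_1,p_2)=(3,\infty)$, we get $\Omega\in C((0,\infty);L^\infty)$. In particular $\Omega$ is a mild, hence smooth, solution, and \eqref{Om} holds for every $t>0$.

For a bounded continuous function $\psi$, \eqref{Om} gives
\[
\Big|\int\Omega(t)\psi\,dx-\alpha\psi(0)\Big|\lesssim\sup_{|x|\le2L}|\psi(x)-\psi(0)|+\|\psi\|_\infty\Big(\frac{\sqrt t}L+\frac t{L^2}\Big).
\]
Let $t\to0$ and then $L\to0$. We see that $\Omega(t)$ converges weakly to the Dirac mass of weight $\alpha$. By Proposition \ref{uniq}, $\Omega=\alpha G$. The limit does not depend on the subsequence, so \eqref{L1conv} holds for the whole family.

\subsection{Convergence at a fixed time}
The difference $\varpi_\ell=\om_\ell-\alpha G$ satisfies
\[
\pr_t\varpi_\ell+\dv(u_\ell\varpi_\ell)-\dv(m_\ell\nb\varpi_\ell)=B_\ell-\alpha\big(\pr_tG+\dv(u_\ell G)-\dv(m_\ell\nb G)\big).
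\]
By \eqref{rb}, the last bracket is bounded in $L^1(\R^2)$, uniformly in $\ell$ and $t\in[\frac12,1]$. For $\frac12\le s\le1$, Lemma \ref{kato} with $\chi=1$ gives
\[
\|\varpi_\ell(1)\|_1\le\|\varpi_\ell(s)\|_1+\int_{1/2}^1\|B_\ell\|_1\,dt+C(1-s).
\]
We average over $s\in[1-\epsilon,1]$ and use \eqref{ro} and \eqref{L1conv}. This yields $\limsup_{\ell\to\infty}\|\varpi_\ell(1)\|_1\le C\epsilon$ for every $\epsilon\in(0,\frac12)$. Since $\|\varpi_\ell(1)\|_1=\|\om(\ell^2)-\alpha G(\ell^2)\|_1$, we conclude that
\[
\|\om(t)-\alpha G(t)\|_1\to0\quad\text{as }t\to\infty .
\]
Interpolation with $\|\om(t)-\alpha G(t)\|\lesssim t^{-1/2}$ gives the first part of \eqref{conv}. Finally,
\[
u-\alpha V=K*(\om-\alpha G)+w,
\]
so the second part follows from \eqref{HLS} and \eqref{wq}. Theorem \ref{thm2} is proved.\hfill$\square$

\section{Appendix}
\subsection{Proof of Lemma \ref{kato}}
Let $j_\epsilon(s)=(s^2+\epsilon^2)^{1/2}-\epsilon$. Then $j_\epsilon$ is convex, $|j_\epsilon'|\le1$, and $0\le sj_\epsilon'(s)-j_\epsilon(s)\le\epsilon$. Multiplying the equation by $j_\epsilon'(\varpi)$, we get
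\[
\pr_tj_\epsilon(\varpi)+\dv\big(uj_\epsilon(\varpi)\big)-\dv\big(m\nb j_\epsilon(\varpi)\big)\le|F|+\epsilon|\dv u| .
\]
We integrate against $\chi\phi_L$ and let $\epsilon\to0$. This proves the lemma with $\chi\phi_L$ in place of $\chi$.

For large $L$, the supports of $\nb\chi$ and $\nb\phi_L$ are disjoint. At each time, the terms containing derivatives of $\phi_L$ are at most
\[
C\|\varpi\|\Big(L^{-\frac12}\|u\|_4+L^{-1}\|m\|_\infty+L^{-1}\|\nb m\|\Big).
\]
They vanish as $L\to\infty$, and Fatou's lemma concludes the proof.\hfill$\square$

\subsection{Proof of Lemma \ref{lemN}}
We have $|U|+|\nb U|\lesssim\eta\le1$, and the functions $\Phi(b)$ and their derivatives with respect to $b$ are bounded. So \eqref{N}, \eqref{B} and the Leibniz rule give the pointwise bounds
\begin{align*}
|N_1+N_2|&\lesssim|b||\nb U|+|b||\nb^2U|+|\nb U|^2,\\
|N|&\lesssim|U||\nb U|+|b||\nb^2U|+|\nb U|^2,\\
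|\nb N|+|\nb^2N|&\lesssim\eta\big(|\nb^2U|+|\nb^3U|+|\nb^4(u,\theta)|\big)+|\nb U|^2+|\nb^2U|^2,\\
|\pr^\beta f+u\cdot\nb\pr^\beta a|&\lesssim\eta\big(|\nb^3U|+|\nb^4u|\big)+|\nb^2U|^2\qquad(|\beta|=3),\\
|B|&\lesssim|\nb b|^2+|\nb U||\nb^2U| .
\end{align*}
By \eqref{GN},
\[
\|\nb U\|_4^2+\|\nb^2U\|_4^2\lesssim\|\nb U\|\|\nb^2U\|+\|\nb^2U\|\|\nb^3U\|\lesssim E^{\frac12}\cD^{\frac12}\le\eta\cD^{\frac12}.
\]
Estimates \eqref{n1}, \eqref{n2} and \eqref{n4} now follow from H\"older's inequality. For \eqref{n3}, we use
\[
\|N\|_{4/3}\lesssim\|U\|_4\|\nb U\|_{H^1}+\|\nb U\|_4\|\nb U\|\lesssim\|U\|_4E^{\frac12}+E .
\]
This completes the proof.\hfill$\square$

\end{document}
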